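\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}

\title[From approximate to exact edge-decompositions]{From approximate to exact edge-decompositions: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barber, K\"uhn, Lo and Osthus proved that, for an $r$-regular graph $F$, a large $F$-divisible graph has an $F$-decomposition once its relative minimum degree is a little above both $1-1/(3r)$ and the threshold for approximate $F$-decompositions. We give a short proof whose only external tool is Hoeffding's inequality. It applies directly to every graph $F$ of maximum degree $r$, and it gives $1-1/(2r)$ in place of $1-1/(3r)$. The main step is an explicit construction of a sparse graph that absorbs every divisible subgraph of a given sparse graph. No iteration along nested sets or partitions is needed.
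\end{abstract}

\maketitle

\section{Introduction}

An \emph{$F$-decomposition} of a graph $G$ is a partition of $E(G)$ into copies of a graph~$F$. Write $\gcd(F)$ for the greatest common divisor of the degrees of $F$. If $G$ has an $F$-decomposition, then $e(F)$ divides $e(G)$ and $\gcd(F)$ divides every degree of~$G$. A graph with these two properties is called \emph{$F$-divisible}. For large complete graphs divisibility is also sufficient. This is due to Kirkman~\cite{Kirkman} for triangles and to Wilson~\cite{Wilson} in general.

\subsection{Approximate and exact decompositions}

An \emph{$\eta$-approximate $F$-decomposition} of an $n$-vertex graph is a family of edge-disjoint copies of $F$ in it that leaves at most $\eta n^2$ edges uncovered. Let $\delta_F^\eta(n)$ be the infimum of those $\delta$ for which minimum degree at least $\delta n$ forces such a family, and let $\delta_F^\eta:=\limsup_{n\to\infty}\delta_F^\eta(n)$. The following is the main theorem of Barber, K\"uhn, Lo and Osthus~\cite[Theorem~1.3]{BKLO}.

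\begin{theorem}[\cite{BKLO}]\label{thm:BKLO}
For every $r$-regular graph $F$ and every $\eps>0$ there are $\eta>0$ and $n_0$ with the following property. If $G$ is an $F$-divisible graph on $n\ge n_0$ vertices and $\delta(G)\ge(\max\{\delta_F^\eta,1-1/(3r)\}+\eps)n$, then $G$ has an $F$-decomposition.
\end{theorem}

The purpose of this paper is to give a short and self-contained proof of Theorem~\ref{thm:BKLO}. The argument yields the following stronger statement.

\begin{theorem}\label{thm:main}
For every graph $F$ of maximum degree $r\ge1$ and every $\eps>0$ there are $\eta>0$ and $n_0$ with the following property. If $G$ is an $F$-divisible graph on $n\ge n_0$ vertices and $\delta(G)\ge(\max\{\delta_F^\eta,1-1/(2r)\}+\eps)n$, then $G$ has an $F$-decomposition.
\end{theorem}

This also covers two results that need additional arguments in~\cite{BKLO}. First, for $F=K_3$ it reduces the asymptotic form of the $3n/4$ conjecture of Nash-Williams~\cite{NW} to its approximate version. (Delcourt and Postle~\cite{DPNW} have recently proved the conjecture.) Secondly, theorems of Haxell and R\"odl~\cite{HR} and Yuster~\cite{Yuster} show that $\delta_F^\eta$ is at most the fractional decomposition threshold of $K_{\chi(F)}$. Since $r\le e(F)$, we recover~\cite[Theorem~6.3]{BKLO}, from which the explicit bounds for arbitrary $F$ in~\cite[Theorem~1.2]{BKLO} are read off.

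\subsection{Earlier proofs}

The proof in~\cite{BKLO} uses iterative absorption. The uncovered edges are pushed into the parts of finer and finer partitions, and every round requires parity graphs and a random greedy choice of clique factors. Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO} simplified the iteration by running it along a nested sequence of sets, called a vortex. Using the regularity lemma, they also replaced $1-1/(3r)$ by $1-1/(\chi(F)+1)$. So Theorem~\ref{thm:main} is itself known, and our contribution is the proof. A streamlined account for triangles, still based on a vortex and a cover-down lemma, is given in~\cite{Minimalist}.

A second approach is the refined absorption method of Delcourt and Postle~\cite{DP}. One reserves a sparse random graph $X$ and builds an `omni-absorber', which can absorb any divisible subgraph of~$X$. The difficulty then lies in building it. In~\cite{DP} this is done by another iteration along a vortex. Keevash~\cite{Keevash} gave a shorter construction in complete hypergraphs, using an integral absorber followed by several rounds of clique exchanges. Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} combined the omni-absorber theorem of~\cite{DP} with regularity boosting and the nibble. This gave a new proof of Theorem~\ref{thm:main} for cliques, with the fractional threshold in place of $\delta_F^\eta$.

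We use the outline of~\cite{DP}, but not its omni-absorber theorem. The main new ingredient is Lemma~\ref{lem:windows}, a deterministic statement proved by shortening edges one step at a time. With it, the omni-absorber is obtained from one small gadget and two greedy embeddings. No vortex, cover-down lemma, parity graph, integral decomposition theorem, regularity lemma or random process is used. Further ideas that we borrow are credited where they appear.

\section{Sketch of the proof}

We set aside a sparse random subgraph $X$ of $G$. We then find a sparse graph $A\subseteq G-X$ such that $A\cup L$ has an $F$-decomposition for every $F$-divisible $L\subseteq X$. A single approximate decomposition, followed by a greedy completion inside $X$, covers all edges of $G-X-A$. The unused part of $X$ is $F$-divisible, so $A$ absorbs it.

To construct $A$, we first give an absorber for one given $F$-divisible graph. There are far too many graphs $L$ to provide an absorber for each, so we cut $L$ into pieces of bounded size. Place the vertices on a line, and allow edges to have integer weights. Subtracting a $4$-cycle with alternating signs changes no degree, and it can be used to move one end of an edge one step towards the other, at the cost of two edges of length at most two. In this way all edges become short, and short edges are easy to clear from right to left. If the steps are chosen suitably, then every vertex lies in few of the $4$-sets involved. We call these $4$-sets windows.

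The result is an expression for $L$ as a sum of divisible weightings, one on each window. The weights may be large or negative, but they matter only modulo $2e(F)$. We can therefore realise each weighting by a graph of bounded size, and provide absorbers for all graphs that may arise in each window.

Sections~\ref{sec:finding} and~\ref{sec:random} contain standard tools. The graph $A$ is constructed in Section~\ref{sec:absorbers}, and the edges outside $X\cup A$ are covered in Section~\ref{sec:cover}. Section~\ref{sec:proof} combines the two.

\section{Notation}

From now on $F$ is fixed, and
\[
r:=\Delta(F),\qquad g:=\gcd(F),\qquad q:=2e(F).
\]
Isolated vertices of $F$ play no role in Theorem~\ref{thm:main}, so we assume that there are none. We shorten `$F$-divisible' to \emph{divisible}, and call a graph \emph{decomposable} if it has an $F$-decomposition.

We write $|G|$ for the number of vertices of $G$, and $G-H$ for the result of deleting the edges of $H$ from $G$. For a vertex $x$ and a set $U$ not containing $x$, the star with centre $x$ and leaf set $U$ is denoted by $xU$.

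An $n$-vertex graph $G$ is \emph{$(d,\alpha)$-rich} if every set of at most $d$ vertices has at least $\alpha n$ common neighbours. In this case $G-H$ is $(d,\alpha-d\beta)$-rich whenever $\Delta(H)\le\beta n$.

A \emph{rooted graph} is a graph with a specified independent set of \emph{roots}. It is \emph{$d$-degenerate} if its vertices can be ordered, roots first, so that every vertex has at most $d$ earlier neighbours. If its roots are vertices of $G$, then an \emph{embedding} into $G$ is an injective homomorphism that fixes every root.

A statement holds for $a\ll b$ if it holds whenever $a>0$ is small enough in terms of $b$ and~$F$. Longer hierarchies are read from right to left.

\section{Finding subgraphs}\label{sec:finding}

All our gadgets will be placed by the following greedy lemma, a variant of~\cite[Lemma~5.2]{BKLO}.

\begin{lemma}\label{lem:greedy}
Let $1/n\ll\beta\ll\alpha,1/b,1/d$, and let $G$ be a $(d,\alpha)$-rich graph on $n$ vertices. Suppose that we are given at most $\beta n^2$ rooted graphs, each of them $d$-degenerate, of order at most $b$, and with its roots in $V(G)$. Suppose also that each vertex of $G$ is a non-isolated root of at most $\beta n$ of them. Then they have edge-disjoint embeddings into $G$ whose union has maximum degree at most $\alpha n$.
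\end{lemma}

\begin{proof}
We embed the graphs one after another, each along its ordering. Call a vertex of $G$ \emph{full} once it has been the image of a non-root at least $\sqrt\beta n$ times, and never use it for a non-root again. At any moment at most $b\sqrt\beta n$ vertices are full, and every vertex is incident with at most
\[
b(\beta n+\sqrt\beta n+1)\le 3b\sqrt\beta n\le\alpha n
\]
used edges. When we come to a non-root, at most $d$ of its neighbours have been placed. At least $\alpha n-3db\sqrt\beta n$ vertices are joined to all their images by unused edges. At most $b\sqrt\beta n+b$ of these vertices are full or already belong to the current copy, so one of them is available.
\end{proof}

We also need disjoint cliques in very dense graphs. The exchange argument of Sauer and Spencer~\cite{SS} suffices.

\begin{proposition}\label{prop:cliques}
If $H$ is a graph with $\delta(H)\ge|H|-D$ and $|H|>2(r-1)D$, then $H$ contains $\lfloor|H|/r\rfloor$ vertex-disjoint copies of $K_r$.
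\end{proposition}

\begin{proof}
Partition $V(H)$ into classes of size $r$ and at most one smaller class, with as few non-edges inside classes as possible. Suppose that a vertex $u$ lies in a non-edge inside its class $K$. At most $(r-1)D$ vertices fail to be adjacent to all of $K\setminus\{u\}$, and these include the vertices of $K$. At most $(r-1)D$ vertices share their class with another vertex that is not adjacent to $u$. So some vertex $w$ is of neither kind. Exchanging $u$ and $w$ lowers the number of non-edges inside classes, a contradiction.
\end{proof}

\section{Random subgraphs and partitions}\label{sec:random}

Randomness enters only through the next proposition. We use Hoeffding's inequality in the following form (see~\cite[Remark~2.5 and Theorem~2.10]{JLR}): if $Z$ is binomial or hypergeometric with at most $n$ trials, then $\mathbb P(|Z-\mathbb EZ|\ge s)\le2e^{-2s^2/n}$ for all $s>0$.

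\begin{proposition}\label{prop:random}
Let $1/n\ll\eps,p,1/k\le1$, and let $G$ be a graph on $n$ vertices.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $G$ is $(r,2\eps)$-rich, then it has an $(r,p^r\eps)$-rich spanning subgraph $X$ with $\Delta(X)\le2pn$.
\item If $\delta(G)\ge(\delta+\eps)n$, then $V(G)$ has a partition into sets $V_1,\dots,V_k$ of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ such that every vertex has at least $(\delta+\eps/2)|V_i|$ neighbours in each~$V_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), put each edge into $X$ independently with probability $p$. Every degree in $X$ is binomial with mean at most $pn$. The number of common neighbours of at most $r$ given vertices is binomial with mean at least $2p^r\eps n$. For (ii), choose a uniformly random partition with these part sizes. The number of neighbours of a vertex in $V_i$ is hypergeometric with mean at least $(\delta+\eps)|V_i|$. In both cases there are polynomially many requirements, each with exponentially small failure probability.
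\end{proof}

\section{Absorbers}\label{sec:absorbers}

This section is devoted to the following lemma.

\begin{lemma}\label{lem:omni}
Let $1/n\ll\gamma\ll\alpha$. Let $G$ and $X$ be edge-disjoint graphs on the same $n$ vertices, where $G$ is $(2r,\alpha)$-rich and $\Delta(X)\le\gamma n$. Then there is $A\subseteq G$ with $\Delta(A)\le\alpha n$ such that $A\cup L$ is decomposable for every divisible $L\subseteq X$.
\end{lemma}

\subsection{Absorbing a single graph}

An \emph{absorber} for a graph $H$ is a graph $A$ with root set $V(H)$ such that both $A$ and $A\cup H$ are decomposable. As in~\cite[Section~8]{BKLO}, we exchange $H$ for disjoint copies of $F$ by way of a single central vertex. The exchange is made by star switchers, a notion from~\cite{GKLMO}. The array below is a stripped-down form of the transformers in~\cite{BKLO}.

Suppose that $U$ is a set with $|U|=d_F(v)$ for some $v\in V(F)$. A \emph{cap} on $U$ is a copy of $F$ with $v$ deleted, in which $U$ plays the role of $N_F(v)$ and all other vertices are new. For any vertex $x$ outside the cap, the cap and the star $xU$ together form a copy of~$F$. The vertices of $U$ have degree at most $r-1$ in the cap.

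\begin{lemma}\label{lem:switch}
Let $U$ be a set whose size is divisible by $g$, and let $x,y\notin U$ be distinct vertices. Then there is a $2r$-degenerate graph $S$ with root set $U\cup\{x,y\}$ such that both $S\cup xU$ and $S\cup yU$ are decomposable.
\end{lemma}

\begin{proof}
Suppose first that $k:=|U|$ is a degree of $F$. Form a $k\times k$ array of vertices whose first row is $U$ and whose other entries are new. To obtain $S$, put a cap on every column and on every row except the first, and join both $x$ and $y$ to all entries outside $U$. Two caps share at most one vertex, so they are edge-disjoint. The roots are independent, and every other vertex has degree at most $2(r-1)+2=2r$. To decompose $S\cup xU$, complete the caps on the columns with $x$ and the caps on the rows with $y$. For $S\cup yU$, exchange the roles of $x$ and $y$.

In general, $|U|$ is an integer combination of degrees of $F$. So there is a set $Z$ of new vertices such that each of $Z$ and $U\cup Z$ has a partition into sets whose sizes are degrees of $F$. (For regular $F$ we can take $Z=\emptyset$.) For every part $P$ of each partition, take a separate copy of the above graph with root set $P\cup\{x,y\}$. Let $S$ consist of these graphs together with $xZ$ and $yZ$. Listing $Z$ straight after the roots shows that $S$ is $2r$-degenerate. To decompose $S\cup xU$, split the star $x(U\cup Z)$ along the partition of $U\cup Z$ and the star $yZ$ along the partition of~$Z$. The case of $S\cup yU$ is symmetric.
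\end{proof}

\begin{lemma}\label{lem:absorber}
Every divisible graph $H$ has a $2r$-degenerate absorber.
\end{lemma}

\begin{proof}
We may add vertex-disjoint copies of $F$ to $H$, since they can afterwards be made part of the absorber and listed straight after the roots. So we may assume that $m:=e(H)/e(F)\ge\Delta(H)$. Let $H'$ consist of $m$ vertex-disjoint copies of $F$ on new vertices. List the edges of $H$ as $x_1y_1,\dots,x_hy_h$ so that edges with the same second vertex are consecutive. List the edges of $H'$ as $x'_1y'_1,\dots,x'_hy'_h$, taking one edge from each of the $m$ copies in rotation. If $i\ne j$ and $y_i=y_j$, then $|i-j|<m$ and so $x'_i\ne x'_j$. Thus the pairs $y_ix'_i$ are distinct.

For each $i$, take sets $P_i$ and $Q_i$ of $r-1$ new vertices each, and let $Z$ be the union of all these sets. For $v\in V(H)\cup V(H')$, let $Z_v$ be the union of the $P_i$ with $v\in\{x_i,x'_i\}$ and the $Q_i$ with $v\in\{y_i,y'_i\}$. The sets $Z_v$ with $v\in V(H)$ partition $Z$, and so do those with $v\in V(H')$. Moreover, $|Z_v|=(r-1)d_{H\cup H'}(v)$ is divisible by~$g$. Take one more new vertex $w$, and let $A$ be the edge-disjoint union of
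\begin{itemize}
\item $H'$, the edges $y_ix'_i$, the stars $vZ_v$ and the star $wZ$;
\item for each $i$, a cap $C_i$ on $P_i\cup\{y_i\}$ and a cap $D_i$ on $Q_i\cup\{x'_i\}$;
\item for each $v\in V(H)\cup V(H')$, a graph $S_v$ given by Lemma~\ref{lem:switch} for $Z_v$, $v$ and $w$, whose non-roots are new.
\end{itemize}
Then $V(H)$ is independent in $A$. We combine these caps and the graphs $S_v$ with stars in two ways.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 & \text{in } A\cup H & \text{in } A\\ \hline
C_i & x_i(P_i\cup\{y_i\}) & x'_i(P_i\cup\{y_i\})\\
D_i & y_i(Q_i\cup\{x'_i\}) & y'_i(Q_i\cup\{x'_i\})\\
S_v \text{ for } v\in V(H) & wZ_v & vZ_v\\
S_v \text{ for } v\in V(H') & vZ_v & wZ_v
\end{array}
\]
Every combination is decomposable. Each column uses the edges $y_ix'_i$, the stars $vZ_v$ and the star $wZ$ exactly once. In addition, the first column uses the edges of $H$ and the second uses those of $H'$. So the second column decomposes $A$. The first decomposes $(A\cup H)-H'$, and $H'$ is itself decomposable. Hence $A$ is an absorber for $H$.

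After $V(H)$, list $w$, then $V(H')$, then $Z$, then the other vertices of the $C_i$ and $D_i$, and finally the non-roots of each $S_v$ in their given order. A vertex of $H'$ has at most $r$ earlier neighbours in $H'$ and at most $r$ in $H$. A vertex of $Z$ has at most $(r-1)+3$ earlier neighbours, and this is at most $2r$ because $Z$ is empty when $r=1$. The other new vertices of the $C_i$ and $D_i$ have degree at most $r$. So $A$ is $2r$-degenerate.
\end{proof}

\subsection{Splitting a sparse graph into windows}

A \emph{weighting} assigns an integer to each pair of vertices. We identify a graph, or a single pair, with its indicator weighting. The \emph{degree} of a vertex is the sum of the weights of the pairs containing it. A weighting is \emph{divisible} if $g$ divides all degrees and $e(F)$ divides the total weight. The divisible weightings form a group under addition. A weighting is \emph{on $W$} if it vanishes on all pairs not contained in $W$.

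The next lemma plays the part of the integral absorber in~\cite{Keevash}.

\begin{lemma}\label{lem:windows}
Let $n\ge t\ge4$ be integers, and let $X$ be a graph on $\{1,\dots,n\}$ with $\Delta(X)\le n/t^2$. Then there is a family $\W$ of $4$-sets of vertices, called windows, such that
\begin{enumerate}[label={\rm(\roman*)}]
\item every vertex lies in at most $34n/t$ windows;
\item every divisible $L\subseteq X$ can be written as $\sum_{W\in\W}L_W$, where $L_W$ is a divisible weighting on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{length} of a pair $e=\{x,y\}$ with $x<y$ is $y-x$. Call $e$ \emph{short} if its length is at most $2$, and \emph{long} otherwise. For long $e$ we define a pair $e'$ and a weighting $C_e$ by
\begin{align*}
e'&:=\{x,y-1\}, & C_e&:=e-e'+\{y-2,y-1\}-\{y-2,y\} &&\text{if } t\nmid x+y,\\
e'&:=\{x+1,y\}, & C_e&:=e-e'+\{x+1,x+2\}-\{x,x+2\} &&\text{if } t\mid x+y.
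\end{align*}
In both cases $C_e$ is a $4$-cycle with alternating signs, so it is divisible. Let $Y$ be the graph of all long pairs that arise from edges of $X$ by applying $e\mapsto e'$ zero or more times. The windows are the vertex sets of the cycles $C_e$ with $e\in Y$, and the sets of four consecutive vertices.

Starting from an edge of $X$, the map $e\mapsto e'$ lowers the larger end fewer than $t$ times before the sum of the ends is divisible by $t$. From then on, this sum alternates between $0$ and $1$ modulo $t$. So every pair in $Y$ either has the form $\{x,y-i\}$ with $xy\in E(X)$, $x<y$ and $0\le i<t$, or has sum $0$ or $1$ modulo~$t$. Hence
\[
\Delta(Y)\le2t\Delta(X)+2\lceil n/t\rceil\le6n/t.
\]
If $v$ is a vertex of $C_e$, then $e$ has an end in $\{v-2,\dots,v+2\}$. So $v$ lies in at most $5\Delta(Y)+4\le34n/t$ windows, which proves (i).

For (ii), we reduce $L$ to zero by subtracting divisible weightings on windows. Go through the pairs $e\in Y$ in order of decreasing length, and subtract the multiple of $C_e$ that makes the weight of $e$ zero. The only other long pair that this can affect is $e'$, which then comes later in $Y$. We are left with a divisible weighting supported on short pairs.

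Now consider $v=n,n-1,\dots,5$ in turn. Suppose that the current weighting is divisible and supported on short pairs inside $\{1,\dots,v\}$. Let $a$ and $b$ be the weights of $\{v-2,v\}$ and $\{v-1,v\}$. The degree of $v$ is $a+b$, so $g$ divides $a+b$. Therefore
\[
a\big(\{v-2,v\}-\{v-3,v-2\}\big)+b\big(\{v-1,v\}-\{v-3,v-1\}\big)
\]
is a divisible weighting on the window $\{v-3,\dots,v\}$. Subtracting it leaves a divisible weighting supported on short pairs inside $\{1,\dots,v-1\}$. What remains at the end is a divisible weighting on the window $\{1,2,3,4\}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:omni}}

It remains to turn the weightings $L_W$ into graphs. As in~\cite{DKP,DP}, an \emph{anti-edge} on a pair $e$ is a graph $D$, with the two ends of $e$ as its roots, such that $D+e$ is a copy of $F$. It is $r$-degenerate. Write $w\sim w'$ if the weighting $w-w'$ is divisible. Since $q$ is the sum of the degrees of $F$, it is a multiple of both $g$ and $e(F)$. Thus
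\begin{equation}\label{eq:anti}
D\sim-e\qquad\text{and}\qquad qe\sim0.
\end{equation}
We pass anti-edges from one window to the next, in the spirit of the multiplicity reduction in~\cite{DP}.

\begin{proof}[Proof of Lemma~\ref{lem:omni}]
Choose an integer $t$ and a constant $\beta$ with $\gamma\ll1/t\ll\beta\ll\alpha$, and let $\W$ be given by Lemma~\ref{lem:windows}. For each pair $e$ that lies in a window, fix an ordering $W_1,\dots,W_s$ of the windows containing $e$. For each $1\le i<s$, take $q$ anti-edges on $e$, and say that they are \emph{shared} by $W_i$ and $W_{i+1}$. Every vertex is a root of at most $3q\cdot34n/t$ anti-edges. By Lemma~\ref{lem:greedy}, we can embed all the anti-edges edge-disjointly into $G$ so that their union $R$ satisfies $\Delta(R)\le\beta n$.

For $W\in\W$, let $R_W$ be the union of $X[W]$ and the at most $12q$ anti-edges shared by~$W$. A vertex is a non-root of at most $\Delta(R)$ anti-edges, so it lies in at most $34n/t+2\beta n\le3\beta n$ of the graphs $R_W$. For every $W$ and every divisible spanning subgraph $H$ of $R_W$, take a $2r$-degenerate absorber $A_{W,H}$ for $H$ from Lemma~\ref{lem:absorber}. As $|R_W|\le4+12q|F|$, we can bound both the number of graphs $H$ for each $W$ and the orders of the absorbers by a constant $b=b(F)$. So there are at most $3b\beta n^2$ absorbers, and every vertex is a root of at most $3b\beta n$ of them. The graph $G-R$ is $(2r,\alpha/2)$-rich. By Lemma~\ref{lem:greedy}, the absorbers have edge-disjoint embeddings into $G-R$ whose union has maximum degree at most $\alpha n/2$. Let $A$ be the union of $R$ and all the absorbers. Then $\Delta(A)\le\alpha n$.

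Let $L\subseteq X$ be divisible, and write $L=\sum_WL_W$ as in Lemma~\ref{lem:windows}(ii). In particular, every edge of $L$ lies in a window. We hand out the edges of $L$ and the anti-edges to the windows. The \emph{score} $c_W(e)$ of a window $W$ at a pair $e$ counts $+1$ if $W$ receives the edge $e$ of $L$, and $-1$ for each anti-edge on $e$ that $W$ receives.

Consider a pair $e$ with windows $W_1,\dots,W_s$. If $e\in E(L)$, give $e$ to $W_1$. For $i=1,\dots,s-1$ in turn, divide the $q$ anti-edges on $e$ shared by $W_i$ and $W_{i+1}$ between these two windows so that
\[
c_{W_i}(e)\equiv L_{W_i}(e)\pmod q.
\]
This congruence then holds for $i=s$ too, because $\sum_ic_{W_i}(e)=L(e)-(s-1)q$ and $\sum_iL_{W_i}(e)=L(e)$.

Let $H_W$ be the spanning subgraph of $R_W$ formed by everything that $W$ receives. The graphs $H_W$ partition the edges of $R\cup L$. By~\eqref{eq:anti} we have $H_W\sim c_W\sim L_W\sim0$, so each $H_W$ is divisible. Hence $A\cup L$ is the edge-disjoint union of the graphs $H_W\cup A_{W,H_W}$ and the remaining absorbers, all of which are decomposable.
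\end{proof}

\section{Covering the edges outside the reserve}\label{sec:cover}

We now use one approximate decomposition to confine the uncovered edges to~$X$. The only obstacle is that a few vertices may be incident with many uncovered edges. We deal with them by the idea of~\cite[Lemma~10.6]{BKLO}: remove them from all copies of $F$, and cover their edges afresh using cliques in their neighbourhoods.

\begin{lemma}\label{lem:cover}
Let $1/n\ll\eta\ll\alpha,\eps$, and let $\delta:=\max\{\delta_F^\eta,1-1/(2r)\}$. Let $G$ and $X$ be edge-disjoint graphs on the same $n$ vertices, where $\delta(G)\ge(\delta+\eps)n$ and $X$ is $(r,\alpha)$-rich. Then there is $L\subseteq X$ such that $G\cup(X-L)$ is decomposable.
\end{lemma}

\begin{proof}
A \emph{fragment} is a subgraph of $G$ together with an isomorphism onto an induced subgraph of $F$. A vertex of a fragment is \emph{open} if its degree in the fragment is smaller than the degree of its image in~$F$. We will partition $E(G)$ into fragments so that no vertex is open too often, and then complete the fragments in $X$.

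Choose an integer $k$ with $\eta\ll1/k\ll\alpha,\eps$, and take $V_1,\dots,V_k$ from Proposition~\ref{prop:random}(ii). Let $Y:=\bigcup_iG[V_i]$, so that $\Delta(Y)\le n/k$. As $\delta(G-Y)\ge(\delta_F^\eta+\eps/2)n$ and $n$ is large, $G-Y$ has an $\eta$-approximate $F$-decomposition $\mathcal F$. Let $B$ be the set of vertices incident with more than $\sqrt\eta n$ uncovered edges of $G-Y$. Then $|B|\le2\sqrt\eta n$. We use three types of fragment.

\emph{Type 1.} From each member of $\mathcal F$, delete the vertices in $B$. An open vertex of the resulting fragment has lost an edge to $B$. So each vertex is open in at most $|B|$ of these fragments.

\emph{Type 2.} For each $x\in B$ and each $i$ in turn, let $U:=(N_G(x)\cap V_i)\setminus B$. Choose $\lfloor|U|/r\rfloor$ vertex-disjoint copies of $K_r$ in $Y[U]$, edge-disjoint from all cliques chosen earlier. To see that this is possible, note that each vertex lies in at most $|B|$ earlier cliques. In the unused part of $Y[U]$, each vertex is therefore adjacent to all but at most
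\[
\Big(\frac1{2r}-\frac\eps2\Big)|V_i|+r|B|\le\frac{|V_i|}{2r}=:D
\]
vertices. Also $|U|\ge(1-1/(2r)+\eps/2)|V_i|-|B|\ge(2r-1)D$, so Proposition~\ref{prop:cliques} applies.

Let $v$ be a vertex of degree $r$ in $F$. Each chosen clique forms a $K_{r+1}$ with~$x$. Inside it we take as a fragment a copy of $F[\{v\}\cup N_F(v)]$ in which $x$ plays the role of~$v$. This fragment contains all $r$ edges from $x$ to the clique, and $x$ is not open in it. Each vertex outside $B$ lies in at most $|B|$ fragments of this type. Their edges lie in $Y$ or meet $B$, so they are not in fragments of type~1.

\emph{Type 3.} Each remaining edge of $G$ is a fragment by itself. A vertex outside $B$ lies in at most $\sqrt\eta n+n/k+|B|$ such edges, and a vertex of $B$ lies in at most $|B|+kr$.

Altogether, each vertex is open in at most $2n/k$ fragments. At most $|B|n$ members of $\mathcal F$ meet $B$, there are at most $|B|n$ fragments of type~2, and there are at most $n^2/k$ of type~3. So at most $2n^2/k$ fragments are not copies of $F$. Extend each of these to a copy of $F$ using new vertices, and let $J$ be this copy without the edges of the fragment. The vertices of the fragment are independent in $J$, since it corresponds to an induced subgraph of $F$. We take them as the roots of $J$. Then $J$ is $r$-degenerate, and its non-isolated roots are the open vertices. Lemma~\ref{lem:greedy}, with $\beta=2/k$, embeds all the graphs $J$ edge-disjointly into $X$. This completes every fragment to a copy of $F$, and we let $L$ be the unused part of~$X$.
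\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $1/n_0\ll\eta\ll p\ll\eps$, and let $\delta:=\max\{\delta_F^\eta,1-1/(2r)\}$. Let $G$ be a divisible graph on $n\ge n_0$ vertices with $\delta(G)\ge(\delta+\eps)n$. Each vertex is adjacent to all but at most $(1/(2r)-\eps)n$ vertices, so $G$ is $(2r,2\eps)$-rich. Proposition~\ref{prop:random}(i) gives an $(r,p^r\eps)$-rich spanning subgraph $X$ with $\Delta(X)\le2pn$.

The graph $G-X$ is $(2r,\eps/4)$-rich. By Lemma~\ref{lem:omni}, it has a subgraph $A$ with $\Delta(A)\le\eps n/4$ such that $A\cup L$ is decomposable for every divisible $L\subseteq X$. In particular, $A$ is decomposable.

We have $\delta(G-X-A)\ge(\delta+\eps/2)n$. Applying Lemma~\ref{lem:cover} to $G-X-A$ and $X$, we obtain $L\subseteq X$ such that $G-A-L$ is decomposable. As $G$, $A$ and $G-A-L$ are divisible, so is $L$. Hence $A\cup L$ is decomposable, and therefore so is $G$.
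\end{proof}

Since $1-1/(2r)\le1-1/(3r)$, Theorem~\ref{thm:BKLO} follows.

\end{document}
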